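\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{set}[thm]{Setup}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ol}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Supp}{Supp}

\title{\textbf{The Serre problem for bundles with a projective compactification}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Col\c{t}oiu asked whether there is a counterexample to the Serre problem whose transition maps extend to an algebraic compactification of the fibre, the compactified bundle being projective over the base. We construct one over every connected Stein manifold $B$ with $H^1(B,\Z)\neq 0$. The fibre is a dense Stein domain in a smooth projective threefold, and the compactified bundle is trivial. If fibres of higher dimension are allowed, the transition maps can be taken in any given connected linear algebraic group of positive dimension.
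\end{abstract}

\section{Introduction}

In 1953, Serre \cite{Ser53} asked whether a holomorphic fibre bundle with Stein base and Stein fibre has a Stein total space. The answer is positive for fibres of dimension one by a theorem of Mok \cite{Mok81}, and negative in general. The first counterexample, with fibre $\C^2$, is due to Skoda \cite{Sko77}. Further ones with this fibre were found by Demailly \cite{Dem78} and Rosay \cite{Ros07}, and C{\oe}ur\'e and Loeb \cite{CL85} gave one whose fibre is a bounded domain in $\C^2$.

These bundles are glued by transcendental automorphisms, by H\'enon maps or by monomial maps. It is natural to ask whether the failure of the Stein property requires transition maps which do not extend to a compactification of the fibre.

\begin{df}\label{df:comp}
Let $E\to B$ be a holomorphic fibre bundle with fibre $F$. A projective compactification of this bundle consists of
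\begin{itemize}
\item a projective manifold $M$ containing $F$ as a dense open subset, and
\item local trivialisations of $E$ whose transition maps are given by holomorphic maps into $\Aut(M)$,
\end{itemize}
such that the associated bundle $\overline{E}\to B$ with fibre $M$ carries a relatively ample line bundle.
\end{df}

In his survey of the Levi problem on Stein spaces, Col\c{t}oiu \cite{Col09} raised the problem of finding a counterexample to Serre's question with a compactification of this kind. This paper solves that problem.

\subsection{Previous work}

The transition maps in Definition \ref{df:comp} can be taken in an algebraic group. This is close to the setting of the following classical result.

\begin{thm}{\rm(Matsushima--Morimoto \cite{MM60})}\label{thm:MM}
Let $E\to B$ be a holomorphic fibre bundle whose base and fibre are Stein manifolds. If the structure group is a connected complex Lie group acting holomorphically on the fibre, then $E$ is Stein.
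\end{thm}

\noindent
The difference is that the algebraic group in Col\c{t}oiu's problem acts on $M$ and need not preserve $F$.

Our construction uses the C{\oe}ur\'e--Loeb manifold as an auxiliary space. Its relation to cusps of surfaces appears in work of Zaffran \cite{Zaf01}, who also found that bundles of this type are Stein over thin annuli and not Stein over thick ones \cite{Zaf08}. Recently, Preda \cite[Theorem 3.2]{Pre26} used the resolution of the cusp to realise the C{\oe}ur\'e--Loeb manifold as an open subset of a Stein space. For its relation to the singular Levi problem, see Kusakabe and Ohsawa \cite{KO26}. An open embedding of the total space does not compactify the bundle in the sense of Definition \ref{df:comp}, and we will have to change both the fibre and the transition maps.

\subsection{Main results and organisation of the paper}

\begin{thm}\label{thm:main}
Let $B$ be a connected Stein manifold with $H^1(B,\Z)\neq 0$, and let $G$ be a connected linear algebraic group of positive dimension. There exist a smooth projective $G$-variety $M$, an element $\gamma\in G$, and open subsets $F\subset M$ and $E\subset B\times M$ such that the following holds:
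\begin{enumerate}[label=\normalfont(\roman*)]
\item $F$ is connected and Stein, $\gamma F=F$, and $M\setminus F$ has measure zero;
\item $E\to B$ is a holomorphic fibre bundle with fibre $F$, with local trivialisations which extend to trivialisations of $B\times M\to B$ and whose transition maps are powers of $\gamma$;
\item $E$ is not holomorphically convex, hence not Stein.
\end{enumerate}
One can take $\dim M=\dim G+3$. For the additive group $G=\Ga$, one can take $\dim M=3$.
\end{thm}

Thus, for no connected linear group of positive dimension does Theorem \ref{thm:MM} remain valid if the group is only assumed to act on a compactification of the fibre.

The word compactification is sometimes reserved for the case where $M\setminus F$ is an analytic subset. With this reading, Col\c{t}oiu's problem has the opposite answer. This is part (i) of the following consequence of Theorem \ref{thm:MM}.

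\begin{prop}\label{prop:positive}
Let $E\to B$ be a holomorphic fibre bundle whose base $B$ and fibre $F$ are connected Stein manifolds, and which has a projective compactification with fibre $M$. Then $E$ is Stein in each of the following cases:
\begin{enumerate}[label=\normalfont(\roman*)]
\item $M\setminus F$ is an analytic subset of $M$;
\item $B$ is simply connected.
\end{enumerate}
\end{prop}

The fundamental group of an open Riemann surface is free, so the two statements determine all possible bases of dimension one.

\begin{cor}
A connected open Riemann surface is the base of a counterexample to the Serre problem with connected fibre and with a projective compactification if and only if it is neither the plane nor the disc.
\end{cor}

By Mok's theorem, the fibre of such a counterexample has dimension at least two. We do not know whether dimension two can occur.

\medskip
\noindent
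{\bf Plan.} Section \ref{sec:prelim} collects facts on pseudoconvex domains and on Hilbert modular cusps. In Section \ref{sec:CL}, we embed the C{\oe}ur\'e--Loeb manifold in an algebraic $\Ga$-torsor and study its holomorphic functions. The ideas of that section come from \cite{CL85,Zaf08,Pre26}; we prove the statements in the form that we need.

Theorem \ref{thm:main} is proved in Section \ref{sec:construction}. The part of the C{\oe}ur\'e--Loeb manifold over a thin annulus is Stein, and the monodromy acts on it as an element of $\Ga$. We use this total space as the fibre of a new bundle. In Subsection \ref{subsec:invariant}, we find a substitute for it when $G$ is arbitrary, and in Subsection \ref{subsec:dense} we enlarge these fibres to dense Stein domains. Section \ref{sec:positive} contains the proof of Proposition \ref{prop:positive}.

\section{Preliminary}\label{sec:prelim}

\subsection{Notation and terminology}

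All varieties are defined over $\C$. We write psh for plurisubharmonic. An open subset $F$ of a complex manifold $N$ is \emph{locally Stein} if every point of $N$ has an open neighbourhood $O$ such that $F\cap O$ is Stein or empty. Equivalently, $F$ meets every coordinate ball in a pseudoconvex set. By the Behnke--Stein theorem, an increasing union of locally Stein open subsets is locally Stein.

We will use that a complex manifold with a continuous strictly psh exhaustion function is Stein \cite{Nar62}.

\subsection{Results on pseudoconvex domains}

The first lemma is Eliashberg's construction of strongly pseudoconvex handles, in the case of index one. The construction takes place in an arbitrarily small neighbourhood of the core, so the domain need not be relatively compact.

\begin{lem}{\rm(\cite{Eli90}; see also \cite{FK03}, \cite[Chapters 4 and 8]{CE12})}\label{lem:handle}
Let $Q$ be a Hermitian complex manifold of dimension at least two, and let $A\subset Q$ be an open subset with smooth strongly pseudoconvex boundary. Let $\alpha$ be a smooth embedded arc which meets $\overline{A}$ exactly at its two endpoints and is orthogonal to $\partial A$ there. For every neighbourhood $O$ of $\alpha$, there is an open subset $A'$ with smooth strongly pseudoconvex boundary such that
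\[
A\cup\alpha\subset A'\subset A\cup O
\]
and $A'$ is obtained from $A$ by attaching a $1$-handle with core $\alpha$.
\end{lem}

The second lemma is standard.

\begin{lem}\label{lem:theta}
Let $F$ be a locally Stein open subset of a connected complex manifold $N$. There exist a continuous function $\theta\geq 0$ on $F$ and a continuous positive $(1,1)$-form $\beta$ on $N$ such that $dd^c\theta\geq-\beta$ on $F$, and $\theta$ tends to $+\infty$ at every point of $\partial F\subset N$.
\end{lem}

\begin{proof}
We may assume that $F\neq N$. Let $d$ be the distance to $N\setminus F$ for a complete Riemannian metric. Choose a locally finite family of coordinate balls $O_i'\Subset O_i\Subset O_i''\Subset N$ such that the $O_i'$ cover $N$. Let $d_i$ be the Euclidean distance to the boundary of $F\cap O_i''$. By Oka's theorem, $\theta_i\coloneqq\log^+(1/d_i)$ is psh. On $F\cap O_i$, it differs from $\log^+(1/d)$ by a bounded function. Hence there are constants $C_i>0$ such that
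\[
\theta_i-C_i<\theta_j \quad\text{on } F\cap O_i\cap O_j \text{ for all } j.
\]
Let $\chi_i$ be a smooth function with compact support in $O_i$ and equal to $1$ on $O_i'$, and set
\[
\theta(x)\coloneqq\max\big\{\theta_i(x)+C_i(\chi_i(x)-1)\mid x\in O_i\big\}.
\]
The $i$-th term does not attain the maximum outside $\Supp\chi_i$. Thus $\theta$ is continuous, and it suffices to take $\beta\geq-C_i\,dd^c\chi_i$ for all $i$.
\end{proof}

\subsection{Results on Hilbert modular cusps}

We refer to \cite[Sections 1 and 2]{Hir73} for the facts in the following setup.

\begin{set}\label{set:cusp}
Let $\mathfrak{o}$ be the ring of integers of a real quadratic field, viewed as a lattice in $\R^2$ by the two real embeddings. Let $\lambda>1$ be the square of the fundamental unit, and put $\ell\coloneqq\log\lambda$. For $c>0$, let
\[
D\coloneqq\{z\in\C^2\mid y_1>0,\ y_2>0,\ y_1y_2>c\}/\mathfrak{o},\qquad y_j\coloneqq\im z_j,
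\]
and let $\sigma(z_1,z_2)\coloneqq(\lambda z_1,\lambda^{-1}z_2)$, an automorphism of $D$.

Let $o$ be the cusp at infinity of the Baily--Borel compactification of the Hilbert modular surface $\mathbb{H}^2/\mathrm{SL}_2(\mathfrak{o})$. Choose an affine neighbourhood $Y$ of $o$ such that $Y^\circ\coloneqq Y\setminus\{o\}$ is smooth, and let $\nu\colon\widetilde{Y}\to Y$ be the minimal resolution. For $c$ sufficiently large:
\begin{itemize}
\item $V\coloneqq D/\langle\sigma\rangle\cup\{o\}$ is an open subset of $Y$, and these sets form a basis of neighbourhoods of $o$ as $c\to\infty$;
\item the infinite cyclic covering $D\to V\setminus\{o\}$ extends to an unramified infinite cyclic covering $\widehat{D}\to\nu^{-1}(V)$.
\end{itemize}
\end{set}

The function
\[
\rho\coloneqq\frac{c}{y_1y_2}\colon D\to(0,1)
\]
is $\sigma$-invariant. It is strictly convex in $(y_1,y_2)$, hence strictly psh. It is the last coordinate of a diffeomorphism $D\simeq(S^1)^2\times\R\times(0,1)$. For $r<1$, the image of $\{\rho\leq r\}$ is closed in $Y^\circ$, since its union with $\{o\}$ is compact. Finally, $D$ is a logarithmically convex Reinhardt domain in $\C^2/\mathfrak{o}\simeq(\C^*)^2$, so it is Stein.

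\section{The C{\oe}ur\'e--Loeb manifold}\label{sec:CL}

In Setup \ref{set:cusp}, let
\[
W\coloneqq(\C\times D)/\Z,
\]
where the generator acts by $(t,z)\mapsto(t-1,\sigma z)$. The class of $(t,z)$ is denoted by $[t,z]$, so that
\begin{equation}\label{eq:W}
[t+1,z]=[t,\sigma z].
\end{equation}
The first projection makes $W$ a bundle over $\C/\Z$ with fibre $D$, of the type considered in \cite{CL85}. The second projection makes $W$ a principal $\C$-bundle over $V\setminus\{o\}$, where $\C$ acts by translation of $t$.

\subsection{An algebraic model}

\begin{lem}\label{lem:algebraic}
There is an algebraic $\Ga$-torsor $P\to Y^\circ$ such that, for $c$ sufficiently large, its restriction to $V\setminus\{o\}$ is isomorphic to $W$ as a holomorphic principal $\C$-bundle. The variety $P$ is a smooth irreducible quasi-affine threefold.
\end{lem}

\begin{proof}
The principal bundle $W$ extends to the principal $\C$-bundle $(\C\times\widehat{D})/\Z$ over $\nu^{-1}(V)$. Its class in $H^1(\nu^{-1}(V),\ol)$ defines an element of the stalk at $o$ of the analytic sheaf $R^1\nu_*\ol$.

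The algebraic sheaf $R^1\nu_*\ol_{\widetilde{Y}}$ is coherent and supported at $o$. Since $Y$ is affine, its space of sections is the algebraic cohomology group $H^1(\widetilde{Y},\ol_{\widetilde{Y}})$. By GAGA for the proper morphism $\nu$, this group maps isomorphically onto the analytic stalk. Hence there is an algebraic $\Ga$-torsor over $\widetilde{Y}$ whose class agrees with that of $(\C\times\widehat{D})/\Z$ over some neighbourhood of $o$. We let $P$ be its restriction to $Y^\circ$ and increase $c$.

The morphism $P\to Y^\circ$ is affine and $Y^\circ$ is quasi-affine, so $P$ is quasi-affine.
\end{proof}

From now on, we fix such a $c$ and view $W$ as an open subset of $P$. We also fix a non-zero regular function $g$ on $Y$ with $g(o)=0$, and we denote by $P_g\subset P$ the preimage of the affine open set $Y_g\coloneqq\{g\neq 0\}$.

\begin{lem}\label{lem:psi}
The variety $P_g$ is affine. There is a smooth strictly psh function $\psi_P\geq 0$ on $P$ whose restriction to $\Ga\cdot K$ is proper for every compact subset $K\subset P_g$.
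\end{lem}

\begin{proof}
A $\Ga$-torsor over an affine variety is trivial, so $P_g\simeq Y_g\times\C$. Let $x$ be the second coordinate. For $m$ large, $g^mx$ extends to a regular function on $P$. Choose a locally closed embedding $j$ of $P$ in an affine space, and set $\psi_P\coloneqq|j|^2+|g^mx|^2$.
\end{proof}

\subsection{Thin and thick annuli}

Put
\[
\delta\coloneqq\frac{\pi}{4\ell},\qquad \Sigma\coloneqq\{t\in\C\mid |\im t|<4\delta\},\qquad D'\coloneqq\{\rho<1/4\}\subset D.
\]

\begin{lem}\label{lem:thin}
The open subset $W_\delta\coloneqq\{[t,z]\in W\mid|\im t|<\delta\}$ is Stein.
\end{lem}

\begin{proof}
Write $t=a+is$. The functions $s$, $v_1\coloneqq e^{\ell a}y_1$ and $v_2\coloneqq e^{-\ell a}y_2$ descend to $W$. They define a fibre bundle
\[
(s,v_1,v_2)\colon W\to\R\times\{v_1>0,\ v_2>0,\ v_1v_2>c\}
\]
whose fibre is a torus bundle over a circle. In particular, this map is proper. On $W_\delta$, consider
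\[
\varphi\coloneqq\frac{v_1^2+v_2^2}{\cos(2\ell s)}=\frac{y_1^2}{\re e^{-2\ell t}}+\frac{y_2^2}{\re e^{2\ell t}}.
\]
The function $(y,h)\mapsto y^2/h$ is convex for $h>0$, and $y_1$, $y_2$, $\re e^{\pm2\ell t}$ are pluriharmonic. Hence $\varphi$ is psh.

On a sublevel set of $\varphi$, the functions $v_1$ and $v_2$ are bounded, and $|s|$ stays away from $\delta$ because $v_1^2+v_2^2>2c$. On a sublevel set of the psh function $(1-\rho)^{-1}$, the product $v_1v_2=c/\rho$ stays away from $c$. Therefore
\[
\varphi+(1-\rho)^{-1}+\psi_P
\]
is a strictly psh exhaustion function of $W_\delta$.
\end{proof}

For $R>2\sqrt{c}$, let $z_R\in D'$ be the class of $(iR,iR)$. Its image in $Y$ tends to $o$ as $R\to\infty$.

\begin{lem}\label{lem:thick}
Let $k\geq 1$ be an integer, and let $u$ be a holomorphic function on $\Sigma\times D'$ such that
\[
u(t+k,z)=u(t,\sigma^kz).
\]
Then $u(0,z_R)$ stays bounded as $R\to\infty$.
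\end{lem}

\begin{proof}
Consider the normally convergent expansion
\[
u(t,z)=\sum_{\xi\in\mathfrak{o}^\vee}u_\xi(t)\,e^{2\pi i(\xi_1z_1+\xi_2z_2)}.
\]
The dual lattice $\mathfrak{o}^\vee$ is contained in the quadratic field. Thus both coordinates of a non-zero $\xi$ are non-zero.

\medskip
{\em Claim.} If $\xi_1<0$ or $\xi_2<0$, then $u_\xi=0$.

Fix $R_0>2\sqrt{c}$. The set of all $(t,z)$ with
\[
|\im t|\leq 2\delta,\qquad (y_1,y_2)=\big(R_0e^{-\ell\re t},R_0e^{\ell\re t}\big)
\]
is invariant under $(t,z)\mapsto(t-k,\sigma^kz)$, with compact quotient. Hence $|u|\leq C$ on this set for some constant $C$. Integrating over the real parts of $z_1$ and $z_2$, we obtain
\begin{equation}\label{eq:fourier}
|u_\xi(t)|\leq C\exp\Big(2\pi R_0\big(\xi_1e^{-\ell\re t}+\xi_2e^{\ell\re t}\big)\Big)\quad\text{for } |\im t|\leq2\delta.
\end{equation}
Suppose that $\xi_2<0$. Since $2\delta\ell=\pi/2$, the coordinate $w=e^{\ell t}$ identifies the strip $|\im t|<2\delta$ with the right half-plane. On $\re w\geq 1$, the inequality (\ref{eq:fourier}) gives $|u_\xi|\leq C'e^{-\epsilon|w|}$ with $\epsilon>0$. Thus $u_\xi$ is bounded on this half-plane, and the Poisson integral of $\log|u_\xi|$ over the line $\re w=1$ is $-\infty$. It follows that $u_\xi=0$. If $\xi_1<0$, we use $w=e^{-\ell t}$ instead. This proves the claim.

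\medskip
By the claim, for $R\geq R_0$ we have
\[
|u(0,z_R)|\leq\sum_{\xi}|u_\xi(0)|\,e^{-2\pi R_0(\xi_1+\xi_2)}<\infty.\qedhere
\]
\end{proof}

\section{Construction of the bundles}\label{sec:construction}

We now prove Theorem \ref{thm:main}. The following setup lists the properties needed in the construction.

\begin{set}\label{set:N}
Let $G$ be a connected linear algebraic group, and let $N$ be a smooth irreducible quasi-affine $G$-variety of dimension at least three with a $G$-invariant morphism $q\colon N\to Y^\circ$. Let $\mu\colon\C\to G$ be a holomorphic homomorphism, and put $\gamma\coloneqq\mu(1)$. Assume that $\Gamma\coloneqq\langle\gamma\rangle$ is infinite and acts freely and properly discontinuously on $N$. Assume moreover that we are given:
\begin{enumerate}[label=\normalfont(\alph*)]
\item two $\Gamma$-invariant Stein open subsets $N_1,N_2\subset N$, where $N_2$ is non-empty and Zariski open;
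\item a $\Gamma$-invariant smooth strictly psh function $r$ on $N_1$ without critical points, such that $\{r\leq 1/2\}$ is closed in $N$, and such that $\{r<1/2\}$ and $\{r=1/2\}$ are non-empty and connected;
\item a smooth strictly psh function $\psi\geq 0$ on $N$ whose restriction to $\Gamma\cdot K$ is proper for every compact subset $K\subset N_2$;
\item a holomorphic map $J\colon\Sigma\times D'\to\{r<1/2\}$ such that
\[
J(t+1,z)=\gamma J(t,\sigma z)
\]
and such that $q(J(t,z))$ is the image of $z$ in $Y^\circ$.
\end{enumerate}
\end{set}

\subsection{Invariant Stein domains}\label{subsec:invariant}

\begin{lem}\label{lem:Ga}
For $G=\Ga$, Setup \ref{set:N} can be realised with $N=P$.
\end{lem}

\begin{proof}
Let $q$ be the projection and let $\mu(t)\coloneqq-t$. The group $\Gamma=\Z$ acts freely and properly discontinuously on the torsor $P$. By (\ref{eq:W}), we have
\[
\gamma[t,z]=[t-1,z]=[t,\sigma^{-1}z]
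\]
on $W$. We set
\[
N_1\coloneqq W_\delta,\quad N_2\coloneqq P_g,\quad r\coloneqq\rho+\Big(\frac{\im t}{\delta}\Big)^2,\quad\psi\coloneqq\psi_P,\quad J(t,z)\coloneqq[0,z].
\]
Properties (a) and (c) follow from Lemmas \ref{lem:psi} and \ref{lem:thin}, and (d) follows from the formula for $\gamma$.

It remains to check (b). The function $r$ is strictly psh, and it has no critical point because $\rho$ has none. The set $\{\rho\leq1/2,\ |\im t|\leq\delta/\sqrt2\}$ is closed in $P$ and contained in $N_1$, so $\{r\leq 1/2\}$ is closed in $P$. In the coordinates $D\simeq(S^1)^2\times\R\times(0,1)$, the preimage of $\{r=1/2\}$ in $\C\times D$ is the graph $\rho=1/2-(\im t/\delta)^2$ over the connected set
\[
\{|\im t|<\delta/\sqrt2\}\times(S^1)^2\times\R.
\]
The preimage of $\{r<1/2\}$ is the region below this graph. Both are connected.
\end{proof}

\begin{lem}\label{lem:G}
For every connected linear algebraic group $G$ of positive dimension, Setup \ref{set:N} can be realised with $N=G\times P$, where $G$ acts by left translation on the first factor.
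\end{lem}

\begin{proof}
Let $q$ be the composite $N\to P\to Y^\circ$. The group $G$ contains a closed subgroup isomorphic to $\Ga$ or $\Gm$. In this subgroup, we take $\mu(t)\coloneqq t$ or $\mu(t)\coloneqq e^t$ respectively. Then $\Gamma$ is an infinite discrete subgroup of $G$.

Choose a neighbourhood $\Delta$ of $1\in G$ such that $\gamma^n\Delta\cap\Delta=\emptyset$ for $n\neq0$, together with coordinates which identify $(\Delta,1)$ with the unit ball and its centre. We write $|h|$ for the norm of $h\in\Delta$ in these coordinates. Consider
\[
\iota\colon\Delta\times\C\times D\to G\times W,\qquad\iota(h,t,z)\coloneqq\big(\mu(t)h,[t,z]\big).
\]
If $\iota(h,t,z)=\iota(h',t',z')$, then $t'=t+n$ for an integer $n$, and $h=\gamma^nh'$. Hence $n=0$, and $\iota$ is injective. Since source and target have the same dimension, $\iota$ is an open embedding. Its image $N_1$ is Stein, and it is $\Gamma$-invariant because
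\[
\gamma\,\iota(h,t,z)=\iota(h,t+1,\sigma^{-1}z).
\]
We set
\[
N_2\coloneqq G\times P_g,\quad r\coloneqq\rho+|h|^2+\Big(\frac{\im t}{8\delta}\Big)^2,\quad\psi\coloneqq\psi_G+\psi_P,\quad J(t,z)\coloneqq\iota(1,t,z),
\]
where $\psi_G\geq0$ is a smooth strictly psh exhaustion function of the affine variety $G$. Then (a) and (c) hold. On $J(\Sigma\times D')$ we have $r<1/4+1/4$, which gives (d).

For (b), observe that the map
\[
G\times W\to\Gamma\backslash G,\qquad(x,[t,z])\mapsto\Gamma\mu(-t)x
\]
is well defined and continuous, and that $N_1$ is the preimage of the image of $\Delta$. Thus the subset $\{|h|^2\leq1/2,\ \rho\leq1/2\}$ of $N_1$ is closed in $G\times P$, and so is $\{r\leq1/2\}$. The other assertions of (b) follow as in Lemma \ref{lem:Ga}.
\end{proof}

\subsection{Passing to a dense domain}\label{subsec:dense}

We enlarge $\{r<1/2\}$ by joining small balls to it along arcs, in the spirit of the dense polydiscs of Forn{\ae}ss and Stout \cite{FS77}. Since $N$ is not assumed to be Stein, local pseudoconvexity of the resulting domain will not suffice, and we have to construct an exhaustion function.

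\begin{prop}\label{prop:dense}
In Setup \ref{set:N}, there is a connected $\Gamma$-invariant Stein open subset $F\subset N$ which contains $\{r<1/2\}$ and whose complement has measure zero.
\end{prop}

\begin{proof}
Let $p\colon N\to Q\coloneqq\Gamma\backslash N$ be the quotient map, and put
\[
Q_1\coloneqq p(N_1),\qquad Q_2\coloneqq p(N_2),\qquad U_1\coloneqq p(\{r<1/2\}).
\]
By (b), the open set $U_1$ is connected, its closure in $Q$ is contained in $Q_1$, and its boundary is smooth, connected and strongly pseudoconvex. The set $Q\setminus Q_2$ is a proper analytic subset of $Q$. We fix a Hermitian metric on $Q$ of finite total volume.

\medskip
{\em Step 1.} We construct connected open sets $U_1\subset U_2\subset\cdots$ in $Q$, with smooth connected strongly pseudoconvex boundaries, such that for $j\geq2$:
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $U_j\setminus U_1$ is relatively compact in $Q_2$, and $\partial U_j\not\subset\overline{U}_1$;
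\item $U_{j+1}\setminus U_j$ is disjoint from $\overline{U}_1$;
\item $\operatorname{vol}(Q\setminus U_{j+1})\leq\frac12\operatorname{vol}(Q\setminus U_j)$.
\end{enumerate}

If $\partial U_j$ is smooth and connected, then $Q\setminus\overline{U}_j$ is connected: each of its components meets an outer collar of $\partial U_j$, because $Q$ is connected. Removing an analytic subset, we see that $Q_2\setminus\overline{U}_j$ is connected as well.

To define $U_2$, choose a small closed coordinate ball in $Q_2\setminus\overline{U}_1$, and join it to a point of $\partial U_1\cap Q_2$ by an arc in $Q_2$. Apply Lemma \ref{lem:handle} to the union of $U_1$ and the open ball, with $O\Subset Q_2$. The new boundary is the connected sum of $\partial U_1$ and a sphere.

Suppose that $U_j$ is given, with $j\geq 2$. By the Vitali covering theorem, there are finitely many disjoint small closed coordinate balls in $Q_2\setminus\overline{U}_j$ which cover at least half of its volume. Their complement in $Q_2\setminus\overline{U}_j$ is connected and has real dimension at least six. Thus we can join each ball to $\partial U_j\setminus\overline{U}_1$ by an arc whose interior lies in this complement, the arcs being pairwise disjoint. We apply Lemma \ref{lem:handle} to each arc, with $O\Subset Q_2\setminus\overline{U}_1$. This gives $U_{j+1}$.

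\medskip
Put $U\coloneqq\bigcup_jU_j$ and $F\coloneqq p^{-1}(U)$. Then $F$ is $\Gamma$-invariant and locally Stein, and its complement has measure zero by (3). It is connected because $U$ and $p^{-1}(U_1)$ are connected. It remains to show that $F$ is Stein.

\medskip
{\em Step 2.} We construct a partition of unity on $F$ subordinate to $N_1$ and $N_2$.

By (1) and (2), the set $U\cap\partial U_1=U_2\cap\partial U_1$ is relatively compact in $Q_1\cap Q_2$. Choose a smooth function $\chi_0\colon Q\to[0,1]$ with compact support in $Q_1\cap Q_2$ and equal to $1$ near this set. Define $\chi\colon U\to[0,1]$ by
\[
\chi\coloneqq1\ \text{ on }U_1,\qquad\chi\coloneqq\chi_0\ \text{ on }U\setminus U_1.
\]
Then $\chi$ is smooth. Its support in $U$ is contained in $Q_1$, and the support of $1-\chi$ is contained in $U\setminus U_1\subset Q_2$. We use the same letters for the pullbacks of $\chi_0$ and $\chi$ by $p$. The support of $\chi_0$ in $N$ is of the form
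\[
Z=\Gamma\cdot K\quad\text{with } K\subset N_1\cap N_2\text{ compact.}
\]

\medskip
{\em Step 3.} We construct a strictly psh function $\Phi$ on $F$.

Let $\theta$ and $\beta$ be given by Lemma \ref{lem:theta}. For $m=1,2$, the manifold $N_m$ is Stein. Composing a smooth strictly psh exhaustion function with a rapidly increasing convex function, we find a smooth exhaustion function $\phi_m\geq0$ of $N_m$ with $dd^c\phi_m\geq\beta$. By {\em Step 2}, the function
\[
\Phi_0\coloneqq\theta+\chi\phi_1+(1-\chi)\phi_2
\]
is well defined and continuous on $F$. Near a point of $F\setminus Z$, it equals $\theta+\phi_1$ or $\theta+\phi_2$, so it is psh there. Near a point of $F\cap Z$, it equals
\[
\theta+\phi_1\qquad\text{or}\qquad\theta+\phi,\quad\text{where }\phi\coloneqq\chi_0\phi_1+(1-\chi_0)\phi_2.
\]
The function $\phi$ is smooth on the whole neighbourhood $N_1\cap N_2$ of $Z$. By (c), the function $\psi$ is strictly psh and proper on $Z$. Hence there is a smooth increasing convex function $\kappa\colon\R\to[0,\infty)$ such that
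\[
dd^c(\kappa\circ\psi)+dd^c\phi>\beta\quad\text{at every point of }Z.
\]
Then $\Phi_0+\kappa\circ\psi$ is psh on $F$, and
\[
\Phi\coloneqq\Phi_0+\kappa\circ\psi+\psi
\]
is continuous and strictly psh.

\medskip
{\em Step 4.} We show that $\Phi$ is an exhaustion function.

All the summands of $\Phi$ are non-negative. At a point where $\Phi\leq C$, we have either $\chi\geq1/2$ and $\phi_1\leq2C$, or $\chi\leq1/2$ and $\phi_2\leq2C$. Thus $\{\Phi\leq C\}$ is contained in a compact subset of $N$. It has no accumulation point on $\partial F$, since $\theta\leq C$ on it. Being closed in $F$, it is compact. Therefore $F$ is Stein.
\end{proof}

\subsection{The total space}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We take the data of Setup \ref{set:N} from Lemma \ref{lem:G}, or from Lemma \ref{lem:Ga} if $G=\Ga$. Let $F\subset N$ be given by Proposition \ref{prop:dense}.

By Sumihiro's theorem \cite{Sum74}, a normal quasi-projective variety with an action of a connected linear algebraic group has an equivariant locally closed embedding in a projective space. Let $M$ be an equivariant resolution of the closure of $N$ which is an isomorphism over $N$, see \cite[Section 3.4]{Kol07}. Then $M$ has the stated dimension, and (i) holds.

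\medskip
{\em Step 1.} We define $E$ and prove (ii).

Since $H^1(B,\Z)\neq0$, there is a surjection $\pi_1(B)\to\Z$. By the exponential sequence and the vanishing of $H^1(B,\ol_B)$, it is induced by a holomorphic map $f\colon B\to\C^*$. Choose a real-analytic loop $\R/\Z\to B$ on which $f$ has winding number one. For some $\eta>0$, it extends to a holomorphic map
\[
a\colon\{\zeta\in\C\mid|\im\zeta|<\eta\}\to B,\qquad a(\zeta+1)=a(\zeta).
\]
Fix an integer $k$ with $k\eta\geq4\delta$, and set
\[
E\coloneqq\big\{(b,x)\in B\times M\mid\mu(k\tau)x\in F\text{ whenever }e^{2\pi i\tau}=f(b)\big\}.
\]
The condition does not depend on the choice of $\tau$, as $\gamma F=F$. Over an open subset $B'\subset B$ on which $f=e^{2\pi i\tau}$ with $\tau$ holomorphic, the automorphism
\[
(b,x)\mapsto\big(b,\mu(k\tau(b))x\big)
\]
of $B'\times M$ maps $E|_{B'}$ onto $B'\times F$. Two choices of $\tau$ differ locally by an integer $n$, and the corresponding transition map is $\gamma^{kn}$. This proves (ii). Note that $E\subset B\times N$, because $N$ is $G$-invariant.

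\medskip
{\em Step 2.} We prove (iii).

Write $f\circ a=e^{2\pi i\tau}$, where $\tau$ is holomorphic on the strip $|\im\zeta|<\eta$ and $\tau(\zeta+1)=\tau(\zeta)+1$. The map $J$ takes its values in $F$. By the choice of $k$, we obtain a holomorphic map
\[
\Psi\colon\Sigma\times D'\to E,\qquad\Psi(t,z)\coloneqq\Big(a(t/k),\ \mu\big({-k}\tau(t/k)\big)J(t,z)\Big).
\]
Property (d) gives $J(t+k,z)=\gamma^kJ(t,\sigma^kz)$, and hence
\[
\Psi(t+k,z)=\Psi(t,\sigma^kz).
\]
By Lemma \ref{lem:thick}, every holomorphic function on $E$ stays bounded along the points $\Psi(0,z_R)$ as $R\to\infty$.

On the other hand, $q$ induces a continuous map $E\to Y^\circ$. It sends $\Psi(0,z_R)$ to the image of $z_R$, which tends to $o\notin Y^\circ$. Thus the points $\Psi(0,z_R)$ leave every compact subset of $E$. On a holomorphically convex manifold, every sequence without accumulation points carries an unbounded holomorphic function. We conclude that $E$ is not holomorphically convex.
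\end{proof}

\section{Cases where the total space is Stein}\label{sec:positive}

In both cases of Proposition \ref{prop:positive}, we reduce the structure group so that Theorem \ref{thm:MM} applies.

\begin{proof}[Proof of Proposition \ref{prop:positive}]
Let $H\subset\Aut(M)$ be the stabiliser of $F$. It is a closed subgroup, hence a real Lie subgroup. Choose a trivialising cover of $B$ by connected open sets $B_i$. The transition maps $g_{ij}\colon B_i\cap B_j\to\Aut(M)$ are holomorphic and take their values in $H$.

\medskip
{\bf Case (i).} In the trivialisation over $B_i$, a relatively ample line bundle on $\overline{E}$ defines an ample class $\alpha_i\in H^2(M,\R)$. Since $B$ is connected, all the $\alpha_i$ lie in one $H$-orbit. After composing the trivialisations with constant elements of $H$, we may assume that they are equal to one class $\alpha$.

The stabiliser of an ample class in $\Aut(M)$ is an algebraic group of finite type, see \cite{Lie78}. By Chow's theorem, $M\setminus F$ is algebraic. Therefore the stabiliser $H_\alpha$ of $\alpha$ in $H$ is an algebraic group too, and it has finitely many components. After pulling back by a finite unramified covering of $B$, the structure group reduces to the identity component of $H_\alpha$. By Theorem \ref{thm:MM}, a finite covering of $E$ is Stein. Hence $E$ is Stein.

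\medskip
{\bf Case (ii).} Let $\mathfrak{h}\subset H^0(M,T_M)$ be the real Lie algebra of $H$. The complex Lie subalgebra $\mathfrak{m}\coloneqq\mathfrak{h}\cap i\mathfrak{h}$ is invariant under the adjoint action of $H$. Let $H_0\subset H$ be the corresponding connected complex Lie subgroup, which need not be closed. It is normal in $H$ and acts holomorphically on $F$.

The logarithmic derivative $g_{ij}^{-1}dg_{ij}$ is complex linear with values in $\mathfrak{h}$, so its values lie in $\mathfrak{m}$. Thus $g_{ij}$ is locally the product of a constant and a holomorphic map into $H_0$. The images of the $g_{ij}$ in the abstract group $H/H_0$ form a locally constant cocycle, which is a coboundary because $B$ is simply connected. After composing the trivialisations with constant elements of $H$, the structure group is $H_0$, and $E$ is Stein by Theorem \ref{thm:MM}.
\end{proof}

\end{document}
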